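\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SH}{\mathcal{S}_{\mathcal{H}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\dist}{dist}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{A short proof of chain transitivity in generalized hybrid dynamics
with application to simulation of hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of two results of Goebel and Teel, which conclude the
internal chain transitivity of omega-limits of asymptotic hybrid curves and of
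asymptotic simulations of hybrid inclusions.
The first result is obtained by taking a graphical limit of tails that start
at last visits to a neighborhood of a chain-reachable set.
No regularity of the underlying set of hybrid curves is needed.
The time domain is required to be eventually ordered. This property is used
implicitly in the original proof, and the result is shown to be false without it.
The second result is then proved as originally stated, by a direct passage to
the limit that involves neither interpolation nor inflated systems.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof that the
omega-limit set of an asymptotic simulation of a hybrid system is internally
chain transitive. This fact is \cite[Theorem 5.1]{GT26}. It is deduced there from
an abstract result on asymptotic hybrid curves,
\cite[Theorem 3.6, Corollary 3.7]{GT26}, and it is applied to two-timescale
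algorithms in \cite{CT26}. Both the abstract result and the result on
simulations are treated below.

Chains originate in the work of Conley \cite{Conley78}. For hybrid dynamics they
appear in \cite{KGK21}, \cite{Goebel23}, and \cite{Akin23}.
Limit sets of approximate trajectories are known to be internally chain transitive
for semiflows \cite{BH96}, \cite{Benaim99}, for maps \cite{HSZ01}, and for
differential inclusions \cite{BHS05} (see also the correction \cite{BHSnote}).
The proof in \cite{BHS05} relies on the translation flow on a space of paths.
In \cite{GT26}, where that tool is not available, a chain is assembled piece by
piece. The asymptotic curve is cut into segments, each segment is approximated by
a curve of the system, each such curve is replaced by one that lies in the limit
set, and the initial point of the chain is corrected at the end. This takes six
preliminary lemmas and three structural assumptions on the system.

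The proof given here does not cut the curve and uses no uniform approximation.
It considers the set of points that chains from a given point can reach, and shows
that this set is the whole omega-limit. The two ideas behind it are classical.
That a chain-reachable set traps nearby trajectories goes back to
\cite{Conley78}; see also \cite[Section 5]{Benaim99}. Last visits to a
neighborhood underlie the Butler--McGehee lemma \cite{FW84} and
\v{S}arkovskii's weak incompressibility of limit sets, which is related to
chain transitivity for maps in \cite[Section 2]{BGOR13}.
What is added here is that, when these ideas are applied to graphical limits of
tails, the structural assumptions become unnecessary, and weak invariance and
exact endpoints of chains come from the same argument.

One qualification is needed. The definition of an asymptotic curve in
\cite{GT26} allows the domain to have unrelated branches, and in that generality
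\cite[Theorem 3.6]{GT26} is false; see Example \ref{ex:two}.
The abstract result is therefore proved for domains that are eventually ordered.
Every subset of a hybrid time domain has this property, and so
\cite[Theorem 5.1]{GT26} is recovered with no additional hypothesis.

Section \ref{sec:chains} collects the definitions.
Section \ref{sec:curves} proves the abstract result, Theorem \ref{thm:main}.
Section \ref{sec:sim} proves the result on simulations, Theorem \ref{thm:sim},
and Section \ref{sec:comments} comments on the hypotheses.
No result of \cite{GT26} is used. Beyond elementary real analysis, the proofs
need only the compactness of set convergence.

\section{Chains in generalized hybrid dynamics}
\label{sec:chains}

This section recalls the setting of \cite{GT26}.
Subsection \ref{sub:curves} concerns hybrid curves and their convergence, and
Subsection \ref{sub:chains} concerns chains and invariance.
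The closed unit ball is denoted by $\ball$. For $p=(t,j)\in\reals^2$, let
$$\ell(p):=t+j.$$

\subsection{Hybrid curves and graphical convergence}
\label{sub:curves}

A {\em hybrid time domain} is a nondecreasing union of sets of the form
$\bigcup_{j=0}^{J-1}[t_j,t_{j+1}]\times\{j\}$, where
$0=t_0\leq t_1\leq\dots\leq t_J<\infty$.
A {\em hybrid curve} is a function $\psi$ from a hybrid time domain into
$\reals^d$ that is continuous in $t$ for each $j$. It is a {\em hybrid arc} if it
is locally absolutely continuous in $t$, and {\em complete} if its domain is
unbounded. In what follows, $\LL$ is an arbitrary set of hybrid curves.

A set-valued mapping $\phi:\reals^2\rightrightarrows\reals^d$ has the graph
$\gph\phi:=\{(p,x):x\in\phi(p)\}$ and the domain
$\dom\phi:=\{p:\phi(p)\neq\emptyset\}$. Hybrid curves are regarded as such
mappings. For $p\in\dom\phi$, the {\em tail} $\phi^p$ is given by
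$\phi^p(q):=\phi(p+q)$ for $q\in[0,\infty)^2$, and is empty-valued elsewhere.

Nonempty sets $A_n\subset\reals^m$ {\em converge} to $A$ if each point of $A$ is
the limit of some sequence $a_n\in A_n$, and $A$ contains all cluster points of
all such sequences. If the sets $A_n$ all meet one bounded set, then a
subsequence of them converges to a nonempty set \cite[Theorem 4.18]{RW98}.
Mappings {\em converge graphically} if their graphs converge.

\subsection{Chain transitivity and invariance}
\label{sub:chains}

Let $\tau,\ve>0$. A {\em $(\tau,\ve)$-$\LL$-chain from $x$ to $y$} is formed by
points $x=x_0,x_1,\dots,x_N=y$, with $N\geq1$, and by {\em links} $\psi_k\in\LL$
and times $p_k\in\dom\psi_k$ such that
$$\psi_k(0,0)=x_k,\qquad \ell(p_k)\geq\tau,\qquad
|\psi_k(p_k)-x_{k+1}|\leq\ve\qquad(0\leq k<N).$$
The chain {\em ends exactly} at $y$ if $\psi_{N-1}(p_{N-1})=y$.

A set $K\subset\reals^d$ is {\em internally $\LL$-chain transitive} if, for all
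$x,y\in K$ and $\tau,\ve>0$, there is a $(\tau,\ve)$-$\LL$-chain from $x$ to $y$
in which each $\psi_k$ stays in $K$ up to the time $p_k$.
It is {\em weakly $\LL$-invariant} if, for all $x\in K$ and $\tau>0$, there are
complete $\psi,\psi'\in\LL$ with ranges in $K$ such that $\psi(0,0)=x$ and
$\psi'(p)=x$ for some $p$ with $\ell(p)\geq\tau$.

\section{Asymptotic curves and their $\omega$-limits}
\label{sec:curves}

Subsection \ref{sub:asym} recalls asymptotic curves and explains why their
domains need to be ordered. Subsection \ref{sub:main} contains the main argument
of the paper.

\subsection{Asymptotic $\LL$-curves}
\label{sub:asym}

Let $\phi:\reals^2\rightrightarrows\reals^d$ have a bounded range and an
unbounded domain contained in $[0,\infty)^2$. Let $\LL_\phi$ be the set of all
graphical limits of sequences $\phi^{p_n}$ with $p_n\in\dom\phi$ and
$\ell(p_n)\to\infty$. As in \cite[Section 3.1]{GT26}, $\phi$ is an
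{\em asymptotic $\LL$-curve} if every element of $\LL_\phi$ is a complete curve
in $\LL$.

The {\em $\omega$-limit} $\omega(\phi)$ consists of all limits of sequences
$x_n\in\phi(p_n)$ with $\ell(p_n)\to\infty$. It is the intersection of the nested
nonempty compact sets $\overline{\phi(\{p:\ell(p)\geq n\})}$, and so it is
nonempty and compact.

In \cite[Theorem 3.6, Corollary 3.7]{GT26}, $\omega(\phi)$ is asserted to be
internally chain transitive whenever $\LL$ is locally bounded, nominally
well-posed, and tail invariant. These three properties ask for local bounds on
the curves in $\LL$ and for closedness of $\LL$ under graphical limits and under
taking tails. The mapping below, which illustrates the definition in
\cite[Section 3.1]{GT26}, is a counterexample to that assertion.

\begin{example}
\label{ex:two}
Let $\LL=\{\psi_1,\psi_2\}$, where $\psi_1\equiv1$ on $[0,\infty)\times\{0\}$ and
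$\psi_2\equiv2$ on $\{0\}\times\ZZ_{\geq0}$. This set is finite, and its curves are
bounded and equal to their own tails, so it has the three properties.
Let $\gph\phi:=\gph\psi_1\cup\gph\psi_2$. Every tail $\phi^p$ with $p\neq(0,0)$
is $\psi_1$ or $\psi_2$, so $\phi$ is an asymptotic $\LL$-curve, and
$\omega(\phi)=\{1,2\}$. For $\ve<1$, no $(\tau,\ve)$-$\LL$-chain leads from a
point within $\ve$ of $1$ to the point $2$.
\end{example}

The proof in \cite{GT26} takes for granted that a much later point of $\dom\phi$
belongs to the tail after an earlier one. This is now made explicit. The mapping
$\phi$ is {\em eventually ordered} if there is $c\geq0$ such that, for all
$p,q\in\dom\phi$,
\begin{equation}
\label{eq:order}
\ell(p)\geq c\ \text{ and }\ \ell(q-p)\geq c
\quad\Longrightarrow\quad q-p\in[0,\infty)^2 .
\end{equation}
If $\dom\phi$ is contained in a hybrid time domain, then \eqref{eq:order} holds
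with $c=0$. This covers hybrid curves, as well as the generalized concatenations
and the compressed simulations of \cite{GT26}.

\subsection{Chain transitivity of the $\omega$-limit}
\label{sub:main}

The links of all chains are taken from $\LL_\phi$. The following observation
shows that such chains are automatically internal.

\begin{lemma}
\label{lem:limit}
Let $\phi$ be an asymptotic $\LL$-curve.
\begin{itemize}
\item[(a)] Every $\psi\in\LL_\phi$ has its range in $\omega(\phi)$.
\item[(b)] If $x_n\in\phi(p_n)$ and $\ell(p_n)\to\infty$ then, along a
subsequence, $\phi^{p_n}$ converge graphically to some $\psi\in\LL_\phi$ and
$x_n\to\psi(0,0)$. In particular, every point of $\omega(\phi)$ is the initial
point of a curve in $\LL_\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\phi^{p_n}$ converge graphically to $\psi$ and $r\in\dom\psi$, then $\psi(r)$
is a limit of points of $\phi(p_n+r_n)$ with $r_n\to r$. This gives (a).
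For (b), note that the points $(0,0,x_n)\in\gph\phi^{p_n}$ are bounded, and pick
a subsequence along which both these points and the graphs converge.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\LL$ be any set of hybrid curves and let $\phi$ be an eventually ordered
asymptotic $\LL$-curve. Then $K:=\omega(\phi)$ is nonempty, compact, weakly
$\LL$-invariant, and internally $\LL$-chain transitive.
Moreover, the chains can be chosen to end exactly and to have complete links with
ranges in $K$.
\end{theorem}

\begin{proof}
Fix $x\in K$ and $\tau,\ve>0$. It is enough to consider $\tau\geq c$, with $c$
from \eqref{eq:order}. Let $E$ be the set of points at which some
$(\tau,\ve)$-$\LL_\phi$-chain from $x$ ends exactly. By Lemma \ref{lem:limit},
$E$ is a nonempty subset of $K$. It will be shown that $E=K$.

Let $U:=\{z:\dist(z,E)<\ve/2\}$. A curve that starts in $\overline U$ starts
within $\ve$ of a point of $E$, and so it can be appended to a chain. Hence
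\begin{equation}
\label{eq:trap}
\psi\in\LL_\phi,\ \ \psi(0,0)\in\overline U,\ \ r\in\dom\psi,\ \ \ell(r)\geq\tau
\quad\Longrightarrow\quad\psi(r)\in E .
\end{equation}
Because $U$ is open and meets $\omega(\phi)$, the set of visiting times
$$S:=\{\ell(p):\phi(p)\cap U\neq\emptyset\}$$
is unbounded.

Take any $y\in K$ and $y_n\in\phi(q_n)$ with $y_n\to y$ and $\ell(q_n)\to\infty$.
For large $n$, consider the last visit to $U$ that precedes $q_n$ by at least
$\tau$:
$$s_n:=\sup\{s\in S: s\leq\ell(q_n)-\tau\}.$$
Pick $p_n$ and $x_n\in\phi(p_n)\cap U$ with $s_n-1<\ell(p_n)\leq s_n$.
Since $S$ is unbounded, $\ell(p_n)\to\infty$. By Lemma \ref{lem:limit}(b), along
a subsequence, $\phi^{p_n}$ converge graphically to some $\psi\in\LL_\phi$ with
$\psi(0,0)\in\overline U$.

Since $\psi$ is complete, there is $r\in\dom\psi$ with $\ell(r)>\tau+1$, and
$\psi(r)\in E\subset U$ by \eqref{eq:trap}. Graphical convergence yields
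$r_n\to r$ such that $\phi(p_n+r_n)$ meets $U$ for large $n$. Then
$\ell(p_n)+\ell(r_n)$ is an element of $S$ larger than $s_n$. By the definition
of $s_n$, it is larger than $\ell(q_n)-\tau$. Consequently, for large $n$,
$$\tau\leq\ell(q_n-p_n)<\tau+\ell(r_n).$$
By \eqref{eq:order}, the points $q_n-p_n$ lie in $[0,\infty)^2$. They are thus
bounded, and have a cluster point $q$ with $\ell(q)\geq\tau$. Because
$(q_n-p_n,y_n)\in\gph\phi^{p_n}$, one has $y=\psi(q)$, and \eqref{eq:trap} gives
$y\in E$.

Thus $E=K$. By Lemma \ref{lem:limit}(a), all claims about chains follow.
For weak invariance, take a chain from $x$ that ends exactly at $x$, and use its
first and last links.
\end{proof}

\section{Hybrid inclusions and their asymptotic simulations}
\label{sec:sim}

Subsection \ref{sub:basics} recalls hybrid inclusions, and
Subsection \ref{sub:sim} defines asymptotic simulations and states the result
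about them. The proof is in Subsection \ref{sub:proof}.

\subsection{Basics}
\label{sub:basics}

Consider the hybrid inclusion \cite{GST12}
\begin{equation}
\label{eq:H}
x\in C\quad\dot x\in F(x),\qquad\qquad x\in D\quad x^+\in G(x),
\end{equation}
with $C,D\subset\reals^d$ and $F,G:\reals^d\rightrightarrows\reals^d$.
The {\em Hybrid Basic Conditions} ask that $C$ and $D$ be closed, that $F$ and
$G$ be locally bounded and have closed graphs, that $F$ have nonempty convex
values on $C$, and that $G$ have nonempty values on $D$.

The set $\SH$ of {\em solutions} to \eqref{eq:H} consists of the hybrid arcs
$\psi$ with $\psi(0,0)\in C\cup D$ such that
\begin{itemize}
\item for each $j$, $\psi(t,j)\in C$ and $\dot\psi(t,j)\in F(\psi(t,j))$ for
almost all $t$ with $(t,j)\in\dom\psi$;
\item $\psi(t,j)\in D$ and $\psi(t,j+1)\in G(\psi(t,j))$ whenever both $(t,j)$
and $(t,j+1)$ are in $\dom\psi$.
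\end{itemize}

\subsection{Asymptotic simulations}
\label{sub:sim}

A {\em complete hybrid sequence} is an $\reals^d$-valued function $\xi$ on an
infinite path in $\ZZ_{\geq0}^2$ that starts at $(0,0)$ and has steps of two
kinds. A step from $(k,j)$ to $(k+1,j)$ is the {\em flow step with index $k$}, and
the values of $\xi$ before and after it are denoted by $x_k$ and $x_k^+$.
A step from $(k,j)$ to $(k,j+1)$ is the {\em jump with index $j$}, and the values
before and after it are denoted by $z_j$ and $z_j^+$.

Step sizes $h_1,h_2,\dots>0$ are {\em admissible} if $h_k\to0$ and
$\sigma_k:=h_1+\dots+h_k\to\infty$; here $\sigma_0:=0$.
A bounded and complete hybrid sequence $\xi$, together with admissible step
sizes, is an {\em asymptotic simulation} of \eqref{eq:H} if the following hold.
\begin{itemize}
\item[(S1)] If there are infinitely many flow steps, then there are a bounded
sequence $f_k\in\reals^d$ and $T>0$ such that each cluster point $(x,v)$ of
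$(x_k,f_k)$ satisfies $x\in C$ and $v\in F(x)$, and
$$\lim_{k\to\infty}\ \sup_{m\geq k,\ \sigma_m-\sigma_k\leq T}\
\left|\sum_{i=k}^{m-1}\left(x_i^+-x_i-h_{i+1}f_i\right)\right|=0.$$
\item[(S2)] If there are infinitely many jumps, then each cluster point $(z,z^+)$
of $(z_j,z_j^+)$ satisfies $z\in D$ and $z^+\in G(z)$.
\end{itemize}
Up to notation, this is the definition in \cite[Section 5.2]{GT26}.

\begin{theorem}
\label{thm:sim}
Under the Hybrid Basic Conditions, if $\xi$ and $\{h_k\}$ form an asymptotic
simulation of \eqref{eq:H}, then $\omega(\xi)$ is nonempty, compact, weakly
$\SH$-invariant, and internally $\SH$-chain transitive.
\end{theorem}

\subsection{Limits of tails of a compressed simulation}
\label{sub:proof}

Following \cite{GT26}, compress the domain of $\xi$ by setting
$$\phi(\sigma_k,j):=\xi(k,j)\qquad\forall(k,j)\in\dom\xi.$$
Then $\phi$ is bounded and satisfies \eqref{eq:order} with $c=0$. Since
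$\sigma_k\to\infty$, its domain is unbounded and $\omega(\phi)=\omega(\xi)$.
Hence Theorem \ref{thm:sim} follows from Theorem \ref{thm:main} and the next
lemma. The proof of the lemma applies two standard devices directly to the
iterates: convergence of jump times, as in \cite{GST12}, and averaging of
velocities in a convex set, as in \cite{AC84}.

\begin{lemma}
\label{lem:sim}
Under the assumptions of Theorem \ref{thm:sim}, $\phi$ is an asymptotic
$\SH$-curve.
\end{lemma}

\begin{proof}
Let $\phi_n:=\phi^{p_n}$, with $\ell(p_n)\to\infty$, converge graphically to
$\psi$. It must be shown that $\psi$ is a complete solution.
The domain of $\phi_n$ is an infinite path from $(0,0)$, made of jumps and of flow
steps of durations $h_{k+1}$. These steps keep their original indices, and any
given step is absent from $\phi_n$ for large $n$.

By (S1) and $h_k\to0$, there are $\delta_n\to0$ such that all flow steps of
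$\phi_n$ have durations at most $\delta_n$ and, whenever
$(t,j),(t',j)\in\dom\phi_n$ and $0\leq t'-t\leq T$,
\begin{equation}
\label{eq:sum}
\phi_n(t',j)-\phi_n(t,j)\in\sum_k h_{k+1}f_k+\delta_n\ball .
\end{equation}
The sum is over the flow steps between $(t,j)$ and $(t',j)$, whose durations add
up to $t'-t$. In particular, with $M:=\sup_k|f_k|$,
\begin{equation}
\label{eq:lip}
|\phi_n(t',j)-\phi_n(t,j)|\leq M(t'-t)+\delta_n .
\end{equation}
(If $\xi$ has only finitely many flow steps, then $\phi_n$ has none for large $n$,
and all of this holds with $M=\delta_n=0$ and $T=1$.)

\smallskip\noindent{\em The limit is a complete hybrid arc.}
Let $a_j^n:=\inf\{t:(t,j)\in\dom\phi_n\}$, with $\inf\emptyset=\infty$. Pass to a
diagonal subsequence so that $a_j^n\to a_j\in[0,\infty]$ for every $j$. Then
$0=a_0\leq a_1\leq\dots$. The set $\{t:(t,j)\in\dom\phi_n\}$ lies in
$[a_j^n,a_{j+1}^n]\cap\reals$ and comes within $\delta_n$ of each point of this
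interval. Since $\phi$ is bounded, it follows that
$$\dom\psi=\bigcup_{j\geq0}\left([a_j,a_{j+1}]\cap\reals\right)\times\{j\}.$$
This is a hybrid time domain. It is unbounded, because it contains either all the
points $(a_j,j)$ or a half-line.
Passing to the limit in \eqref{eq:lip} gives $|y'-y|\leq M|t'-t|$ for all
$y\in\psi(t,j)$ and $y'\in\psi(t',j)$ with $|t'-t|<T$. Thus $\psi$ is
single-valued on its domain and Lipschitz in $t$. By boundedness again,
\begin{equation}
\label{eq:conv}
(t_n,j)\in\dom\phi_n,\ \ t_n\to t\quad\Longrightarrow\quad
\phi_n(t_n,j)\to\psi(t,j).
\end{equation}

\smallskip\noindent{\em Jumps.}
If $(t,j),(t,j+1)\in\dom\psi$, then $t=a_{j+1}$. For large $n$, $\phi_n$ jumps
from $(a_{j+1}^n,j)$ to $(a_{j+1}^n,j+1)$, and the index of this jump tends to
infinity with $n$. By \eqref{eq:conv} and (S2), $\psi(t,j)\in D$ and
$\psi(t,j+1)\in G(\psi(t,j))$.

\smallskip\noindent{\em Flows.}
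Let $a_j\leq t<a_{j+1}$ and $x:=\psi(t,j)$. Take $(t_n,j)\in\dom\phi_n$ with
$t_n\to t$. For large $n$ one has $t_n<a_{j+1}^n$, so a flow step starts at
$(t_n,j)$. Hence $x$ is a cluster point of $x_k$ and, since the $f_k$ are bounded,
$x\in C$ by (S1).

Fix $\eta>0$. The set $F(x)+\eta\ball$ is closed and convex, and there is
$\rho>0$ such that
\begin{equation}
\label{eq:near}
k\geq1/\rho,\ \ |x_k-x|\leq\rho\quad\Longrightarrow\quad f_k\in F(x)+\eta\ball .
\end{equation}
Indeed, otherwise $(x_k,f_k)$ would have a cluster point $(x,v)$ with
$v\notin F(x)$. Let $t'\in(t,a_{j+1})$ satisfy $t'-t<T$ and $M(t'-t)<\rho$, and
take $(t_n',j)\in\dom\phi_n$ with $t_n'\to t'$. By \eqref{eq:lip} and
\eqref{eq:conv}, for large $n$, \eqref{eq:near} applies to every flow step of
$\phi_n$ between $(t_n,j)$ and $(t_n',j)$. By convexity, the corresponding sum in
\eqref{eq:sum} lies in $(t_n'-t_n)(F(x)+\eta\ball)$. In the limit,
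$$\frac{\psi(t',j)-\psi(t,j)}{t'-t}\in F(x)+\eta\ball .$$
Letting $t'\searrow t$ and then $\eta\searrow0$ shows that $\dot\psi(t,j)\in F(x)$
if the derivative exists, which it does for almost all $t$.

Finally, $\psi(0,0)\in C$ if $a_1>0$, and $\psi(0,0)\in D$ if $a_1=0$.
Thus $\psi\in\SH$.
\end{proof}

\section{Comments on the hypotheses}
\label{sec:comments}

The order property \eqref{eq:order} enters the proof of Theorem \ref{thm:main}
once, to place $q_n$ in the tail after $p_n$. Without it, Lemma \ref{lem:limit}
still gives the forward part of weak invariance, but the backward part can fail.
For example, let $\LL$ consist of the curves $(t,0)\mapsto be^{-t}$, $t\geq0$,
with $b\in\reals$, and let $\phi(t,2^n):=e^{-t}$ for $t\geq0$ and
$n\in\ZZ_{\geq0}$. Then $\phi$ is an asymptotic $\LL$-curve with
$\omega(\phi)=[0,1]$, and no curve in $\LL$ with range in $[0,1]$ equals $1$ at a
positive time.

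Of the Hybrid Basic Conditions, the proof of Theorem \ref{thm:sim} uses only that
$F(x)$ is closed and convex for each $x\in C$. The remaining regularity is
supplied by (S1) and (S2). In particular, solutions of \eqref{eq:H} that escape in
finite time cause no difficulty.

Theorem \ref{thm:sim} is a statement about a single sequence, so it applies to
each sample path of a stochastic approximation that is an asymptotic simulation.
The probabilistic verification of (S1) and (S2) is the subject of
\cite[Section 6]{GT26} and is independent of the arguments above.

\end{document}
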